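\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\begin{center}
\Large A sharp criterion for complete damage in a degenerating\\ Cahn--Hilliard system with elasticity
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
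\end{center}

\begin{abstract}
We study a two-dimensional Cahn--Hilliard system coupled with quasi-static linear elasticity and irreversible, rate-dependent damage. The stiffness $g(z)$ and the mobility may both vanish in the completely damaged state $z=0$, and the damage equation contains only the ordinary Laplacian. For such models, strong solutions are known for short times, while the known global solutions are weak and satisfy only an energy inequality. We determine for which $g$ the degeneration can take place. The quadratic function of the Ambrosio--Tortorelli model turns out to be critical.

If $g'(z)=o(z)$, a simply connected body in antiplane shear never reaches complete damage: for data of any size there is a unique global strong solution. In plane elasticity the same holds as long as the displacement stays bounded. For $g(z)=z^2$ and antiplane shear without lattice misfit, small boundary displacements give global strong solutions, whereas large ones can produce complete damage in finite time. For $g(z)=z^\alpha$ with $1\le\alpha<2$, a crack can form under positive stress, and a fixed fraction of the elastic energy then disappears in an instant. Hence the energy inequality of the weak theory cannot be improved to an equality.
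\end{abstract}

\section{Problem description}\label{sec:intro}

When an alloy separates into phases with different lattice parameters, stresses build up and may damage the material. In the gradient theory of Fr\'emond and Nedjar \cite{FN96}, damage is described by a variable $z\in[0,1]$ which can only decrease, and the elastic energy is multiplied by a degradation function $g(z)$. Most of the analysis assumes a residual stiffness $g(0)>0$; see \cite{KRZ13}, and \cite{HK11} for the coupling with the Cahn--Hilliard equation. For \emph{complete damage} models, where $g(0)=0$, there are two lines of research. In the first, solutions are constructed on a short time interval on which $z$ remains positive \cite{FKS99,BS04}. Akagi and Schimperna \cite{AS22} obtained local well-posedness in this way without any regularizing term. In the second, one lets the residual stiffness tend to zero and obtains global generalized solutions. This is done in \cite{BMR09,Mie11} for rate-independent processes, in \cite{RR14} for viscoelastic materials, and by Heinemann and Kraus for rate-dependent damage with a quasi-static force balance, without \cite{HK15a} and with \cite{HK15b} phase separation. The last two works use a $p$-Laplacian with $p$ larger than the dimension and assume $g'\ge\eta>0$. Their solutions live on a shrinking domain and satisfy a one-sided variational inequality and an energy inequality.

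Two basic questions remain. For which materials does $z$ reach zero at all? And when it does, is the energy inequality an artefact of the method, or is energy really lost? The aim of this paper is to show that both questions are governed by the order to which $g$ vanishes at $0$.

Throughout, $\Omega$ is a bounded smooth domain in $\R^2$ or the periodic strip $\Sigma:=(-1,1)\times(\R/\mathbb Z)$. We treat \emph{antiplane shear}, where $u$ is scalar and $e(u):=\nabla u$, together with \emph{plane elasticity}, where $u$ is $\R^2$-valued and $e(u):=\frac12(\nabla u+\nabla u^T)$.

\medskip\noindent\textbf{The degenerating PDE system.}
\textit{Find $(c,\mu,u,z)$ such that, with}
\[
\xi:=e(u)-ca,\qquad \varphi(\xi):=\tfrac12\CC\xi\cdot\xi,\qquad \sigma:=g(z)\CC\xi,
\]
\textit{the equations}
\begin{subequations}\label{sys}
\begin{align}
&\dive\sigma=0,\label{sys:u}\\
&c_t=\dive(m(z)\nabla\mu),\label{sys:c}\\
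&\mu=-\Delta c+\Psi'(c)-\sigma\cdot a,\label{sys:mu}\\
&z_t+\partial I_{(-\infty,0]}(z_t)-\Delta z+g'(z)\varphi(\xi)+f'(z)\ni0\label{sys:z}
\end{align}
\textit{hold in $\Omega_T:=\Omega\times(0,T)$, together with}
\begin{equation}\label{sys:bc}
c(0)=c^0,\quad z(0)=z^0,\qquad u=b,\quad \partial_\nu c=\partial_\nu z=m(z)\partial_\nu\mu=0\ \text{ on }\partial\Omega .
\end{equation}
\end{subequations}
Here $c$ is the concentration difference, $\mu$ the chemical potential, $u$ the displacement and $\sigma$ the stress. The constant vector or symmetric matrix $a$ is the lattice misfit, and $\CC$ is a constant, symmetric and positive definite stiffness tensor. Moreover, $m$ is the mobility, $\Psi$ the chemical energy density and $f$ the damage potential. The inclusion \eqref{sys:z} is equivalent to
\[
z_t=\min\{0,\ \Delta z-g'(z)\varphi(\xi)-f'(z)\}.
\]
This is the system of \cite{HK15b} with $p=2$, a linear eigenstrain and Dirichlet data on the whole boundary.

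For $g(z)=z^\alpha$ our results read as follows.
\begin{itemize}
\item If $\alpha>2$, the antiplane problem has a unique global strong solution with $\inf z>0$ for data of any size, provided that $\Omega$ is simply connected or $a=0$ (Theorem \ref{thm:global}). In plane elasticity the strong solution can cease to exist only if the displacement becomes unbounded (Theorem \ref{thm:plane}).
\item If $\alpha=2$ and $a=0$, the antiplane problem is globally well posed when the oscillation of $b$ is below a constant which does not depend on $z^0$ (Theorem \ref{thm:global}). Under a large constant load, a notched strip reaches complete damage in finite time (Theorem \ref{thm:rupture}).
\item If $1\le\alpha<2$, the notched strip breaks while it still carries stress, and no one-dimensional weak continuation satisfies the energy equality (Theorem \ref{thm:loss}). The case $\alpha=1$ lies within the setting of \cite{HK15a,HK15b}.
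\end{itemize}
For $g\in C^2([0,1])$ we obtain a characterization: in the sheared strip, complete damage is possible if and only if $g'(0)\neq0$ or $g''(0)\ne0$ (Corollary \ref{cor:iff}). We do not decide whether the displacement can blow up in plane elasticity, nor whether energy is conserved after rupture when $\alpha=2$.

The exponent $2$ already appears in the formal study of static one-dimensional crack profiles by Karma, Kessler and Levine \cite{KKL01}. It led them to the function $g(z)=4z^3-3z^4$, which our global result covers. The quadratic function goes back to Ambrosio and Tortorelli \cite{AT90}.

The idea of the global result is to truncate the driving force of the damage at the level $Kz$ for a large $K$. Irreversibility and the Harnack inequality then force $z$ to be comparable to a constant on small balls, however close to zero it is. If $f'(0)=0$, their radius is of order $K^{-1/2}$. On these balls the force balance is uniformly elliptic, and we show that $|\xi|^2\le CK$. So the true driving force is at most $CKg'(z)$, which is below $Kz$ for small $z$ if $g'(z)=o(z)$. Where $z$ is not small, we gain a factor $(\log K)^{-1/2}$ from the dimension. Thus the truncation is never active.

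\medskip\noindent\textbf{Plan of the paper}

Section \ref{sec:notion} contains the assumptions, the notion of solution and the uniqueness proof. The truncated system is studied in Section \ref{sec:trunc}, and the truncation is removed in Section \ref{sec:existence}. In Section \ref{sec:rupture} we prove that complete damage and loss of energy do occur.

\section{Assumptions and notion of strong solutions}\label{sec:notion}

We fix $T>0$ and assume the following.
\begin{itemize}
\item[(A1)] $g\in C([0,1])\cap C^2((0,1])$ is positive on $(0,1]$, and $0\le zg'(z)\le\kappa g(z)$ for some $\kappa>0$.
\item[(A2)] $f\in C^2([0,1])$ and $w:=-f'(0)\ge0$. We put $L:=\max|f''|$.
\item[(A3)] $m\in C^1([0,1])$ is nondecreasing, and $m(z)\ge m_0z^N$ for some $m_0,N>0$.
\item[(A4)] $\Psi\in C^2(\R)$ is nonnegative, and $\Psi''$ is bounded from below and has polynomial growth.
\item[(A5)] $b\in C^1([0,T];C^2(\ol\Omega))$, $c^0\in H^3(\Omega)$ and $z^0\in C^2(\ol\Omega)$, with $0<z^0\le1$ on $\ol\Omega$ and $\partial_\nu c^0=\partial_\nu z^0=0$.
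\end{itemize}
Both $g(0)=0$ and $m(0)=0$ are allowed. The sign in (A2) is needed, because for $f'(0)>0$ damage can become complete without any load. The decisive quantity is
\[
\gamma:=\limsup_{z\to0^+}\frac{g'(z)}{z}\in[0,\infty].
\]
We write $\|\cdot\|$ for the spatial $L^2$-norm.

\begin{definition}[Strong solution]\label{def:strong}
A quadruple $(c,\mu,u,z)$ is a strong solution on $[0,T']$ if the following holds.
\begin{itemize}
\item[(i)] Spaces:
\begin{align*}
&c\in H^1(0,T';H^1)\cap L^\infty(0,T';H^2),\qquad \mu\in L^\infty(0,T';H^1),\\
&u\in H^1(0,T';H^1),\qquad \xi\in L^\infty(\Omega_{T'}),\\
&z\in H^1(0,T';L^2)\cap L^2(0,T';H^2)\cap L^\infty(0,T';W^{1,\infty}).
\end{align*}
\item[(ii)] Absence of complete damage: $\inf_{\Omega_{T'}}z>0$.
\item[(iii)] Equations: \eqref{sys:u} and \eqref{sys:c} hold weakly, and \eqref{sys:mu} and \eqref{sys:z} hold almost everywhere, with the conditions \eqref{sys:bc}.
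\end{itemize}
A strong solution on $[0,T^\star)$ is one on $[0,T']$ for every $T'<T^\star$.
\end{definition}

\begin{remark}
This regularity allows us to test the four equations with $u_t-b_t$, $\mu$, $c_t$ and $z_t$. Hence the free energy
\[
\mathcal E:=\int_\Omega\Big(\frac12|\nabla z|^2+f(z)+\frac12|\nabla c|^2+\Psi(c)+g(z)\varphi(\xi)\Big)\dx
\]
of a strong solution satisfies the energy equality
\begin{equation}\label{eq:energy}
\mathcal E(t)+\int_{\Omega_t}\big(|z_t|^2+m(z)|\nabla\mu|^2\big)\dx\ds=\mathcal E(0)+\int_{\Omega_t}\sigma\cdot e(b_t)\dx\ds .
\end{equation}
\end{remark}

\begin{lemma}[Stability and uniqueness]\label{lem:stab}\hfill
\begin{itemize}
\item[(i)] Let $z_i\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$, $i=1,2$, solve $\partial_tz_i=\min\{0,\Delta z_i-S_i\}$ with $S_i\in L^2(\Omega_T)$, $\partial_\nu z_i=0$ and $z_i(0)=z^0$. Then
\[
\|z_1(t)-z_2(t)\|_{H^1}^2\le C\int_0^t\|S_1-S_2\|^2\ds .
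\]
\item[(ii)] Let $z_i\in L^\infty(0,T;W^{1,\infty})$ take values in $[\delta,1]$ for some $\delta>0$. Let $(c_i,\mu_i,u_i)$ be corresponding solutions of \eqref{sys:u}--\eqref{sys:mu} with the same data and with the regularity of Definition \ref{def:strong}. Then, with $C$ depending on $\delta$ and on the norms of these functions,
\[
\|c_1(t)-c_2(t)\|+\|\xi_1(t)-\xi_2(t)\|\le C\|z_1-z_2\|_{L^\infty(0,t;H^1)} .
\]
\item[(iii)] Strong solutions are unique.
\end{itemize}
\end{lemma}

\begin{proof}
Differences are written without index.

(i) Test the difference of the inclusions with $z_t$. Monotonicity of $\partial I_{(-\infty,0]}$ gives $\|z_t\|^2+\ddt\|\nabla z\|^2\le\|S\|^2$, and the claim follows.

(ii) Testing the difference of the force balances with $u$ and using $\xi_2\in L^\infty$, we get $\|\xi\|+\|\sigma\|\le C(\|z\|+\|c\|)$. Since the $c_i$ are bounded, $\mu=-\Delta c+R$ with $\|R\|\le C(\|z\|+\|c\|)$. Therefore
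\begin{align*}
\frac12\ddt\|c\|^2&=\int_\Omega\mu\dive(m(z_1)\nabla c)\dx-\int_\Omega(m(z_1)-m(z_2))\nabla\mu_2\cdot\nabla c\dx\\
&\le-m(\delta)\|\Delta c\|^2+C\big(\|c\|_{H^1}+\|z\|_{L^4}\big)\|c\|_{H^2}\le C\big(\|c\|^2+\|z\|_{H^1}^2\big).
\end{align*}
In the last step we used $\|c\|_{H^2}\le C(\|c\|+\|\Delta c\|)$ and $\|\nabla c\|^2\le\|c\|\|\Delta c\|$. Gronwall's lemma gives (ii).

(iii) For $S_i=g'(z_i)\varphi(\xi_i)+f'(z_i)$ we have $\|S\|\le C(\|z\|+\|\xi\|)$. Combine (i), (ii) and Gronwall's lemma.
\end{proof}

We conclude this section with the linear estimates that we need. For $x\in\ol\Omega$ let
\[
U_r(x):=\Omega\cap B_r(x),\qquad\Gamma_r(x):=\Omega\cap\partial B_r(x).
\]
Since $\partial\Omega$ is smooth, there is $r_0\in(0,1]$, depending only on $\Omega$, with the following properties for all $x\in\ol\Omega$ and $r\le r_0$. The set $\Gamma_r(x)$ is a circle or a single arc. Every point of $U_r(x)$ can be joined to $x$ by a path in $\ol\Omega$ of length at most $2r$. Moreover, the next two estimates hold.

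First, let $v\ge0$ solve $v_t-\Delta v=Vv+h$ in $\Omega\times(t-4r^2,t)$ with $\partial_\nu v=0$, $|V|\le r^{-2}$ and $h$ bounded. Then, with $C=C(\Omega)$,
\begin{equation}\label{eq:harnack}
\begin{aligned}
\sup_{U_r(x)}v(\cdot,t-r^2)&\le C\big(v(x,t)+r^2\|h\|_\infty\big),\\
r|\nabla v(x,t)|&\le C\Big(\sup_{U_r(x)\times[t-r^2,t]}v+r^2\|h\|_\infty\Big).
\end{aligned}
\end{equation}
These are the Harnack inequality \cite{AS67}, combined with a reflection at the boundary, and the local $W^{2,1}_q$-estimate for $q>4$ \cite[Chapter IV]{LSU68}.

Second, let $v\in W^{2,4}\cap H_0^1$ satisfy $|\dive\CC e(v)|\le Ar^{-1}(|e(v)|+\Theta)$ in $U_r(x)$ with constants $A,\Theta\ge0$. Then
\begin{equation}\label{eq:elliptic}
r^2|e(v)(x)|^2\le C(\Omega,\CC,A)\Big(\int_{U_r(x)}|e(v)|^2\dx+r^2\Theta^2\Big).
\end{equation}
To see this, rescale to $r=1$. Korn's and Poincar\'e's inequalities bound $v$ in $H^1$ near $x$; here one subtracts a rigid motion if $x$ is far from the boundary, and uses the zero trace otherwise. Then apply the local $W^{2,2}$- and $W^{2,4}$-estimates \cite{ADN64} in turn.

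Finally, we use the Brezis--Wainger inequality \cite{BW80}: if $\|v\|_{H^1}\le A$, then
\begin{equation}\label{eq:BW}
\|v\|_\infty^2\le C(\Omega,A)\log\big(2+\|v\|_{W^{1,4}}\big).
\end{equation}

\section{Analysis of the truncated system}\label{sec:trunc}

In this section $K:[0,T]\to\R$ is a continuous nondecreasing function with
\begin{equation}\label{eq:K}
K(0)\ge\max\big\{2,\ 2L,\ r_0^{-4},\ \|\Delta z^0/z^0\|_\infty\big\}.
\end{equation}
Unless stated otherwise, constants may depend on the data in (A1)--(A5), but \emph{not on $K$}. We define a lower barrier and, for a positive function $z$, a length scale:
\begin{align*}
z_*(t)&:=\max\Big\{(\min z^0)\exp\Big(-\int_0^tK\ds\Big),\ \min\Big\{\min z^0,\frac{w}{2K(t)}\Big\}\Big\},\\
\rho(x,t)&:=\Big(K(t)+\frac{w}{z(x,t)}\Big)^{-1/2}.
\end{align*}
Note that $z_*$ is positive and nonincreasing, and that $\rho\le K^{-1/2}$.

\begin{lemma}[Damage equation with a prescribed force]\label{lem:damage}
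Let $k,\omega$ be measurable functions on $\Omega_T$ with $-L\le k\le K(t)$ and $w/2\le\omega\le w$. Then the problem
\begin{equation}\label{eq:lin}
z_t=\min\{0,\Delta z-kz+\omega\},\qquad\partial_\nu z=0,\qquad z(0)=z^0
\end{equation}
has a unique solution $z\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$. For all $t\in[0,T]$ it satisfies
\begin{subequations}\label{eq:Z}
\begin{align}
&z_*(t)\le z(t)\le z(s)\le1\quad\text{for }s\le t,\label{eq:Z1}\\
&\|z_t\|_{L^2(\Omega_t)}^2\le\|\nabla z^0\|^2+T|\Omega|(K(t)+w)^2,\label{eq:Z2}\\
&|\nabla z(t)|\le C_1\,z(t)/\rho(t),\label{eq:Z3}
\end{align}
\end{subequations}
where $C_1\ge1$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab} (i). For existence we use the implicit scheme of Akagi and Kimura \cite{AK19}.

\emph{Step 1: Discretization.} Let $\tau=T/J$ with $\tau L<1$. Let $k_j,\omega_j$ be the time averages of $k,\omega$ over $((j-1)\tau,j\tau)$, and let $K_j:=K(j\tau)$. Starting from $z_0:=z^0$, let $z_j$ minimize
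\[
\int_\Omega\Big(\frac12|\nabla v|^2+\frac{|v-z_{j-1}|^2}{2\tau}+\frac12k_jv^2-\omega_jv\Big)\dx\qquad\text{over }v\in H^1,\ v\le z_{j-1}.
\]
Put $S_j:=k_jz_j-\omega_j$ and $\delta_j:=(z_j-z_{j-1})/\tau$. By the Lewy--Stampacchia estimate for this obstacle problem (see \cite[Section 3]{AK19}), $z_j\in H^2$, $\partial_\nu z_j=0$ and
\begin{equation}\label{eq:disc}
\delta_j=\min\{0,\Delta z_j-S_j\}\quad\text{a.e.}
\end{equation}
If a constant $\lambda\in[0,\min z_{j-1}]$ satisfies $(\lambda-z_{j-1})/\tau+K_j\lambda-w/2\le0$, then testing the variational inequality with $\max\{z_j,\lambda\}$ shows $z_j\ge\lambda$. Both
\[
\lambda=\frac{\min z_{j-1}}{1+\tau K_j}\qquad\text{and}\qquad\lambda=\min\Big\{\min z_{j-1},\frac{w}{2K_j}\Big\}
\]
have this property. In the limit this will give \eqref{eq:Z1}.

\emph{Step 2: We claim that $\Delta z_j\le K_jz_j$ for all $j$.} For $j=0$ this is part of \eqref{eq:K}. On $\{z_j<z_{j-1}\}$ we have $\Delta z_j=\delta_j+S_j\le K_jz_j$. Almost everywhere on $\{z_j=z_{j-1}\}$ we have $\Delta z_j=\Delta z_{j-1}\le K_{j-1}z_{j-1}\le K_jz_j$ by induction. This proves the claim. Since $\Delta z_j-\delta_j=\max\{\Delta z_j,S_j\}$ by \eqref{eq:disc}, we obtain
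\begin{equation}\label{eq:twosided}
-Lz_j-w\le\Delta z_j-\delta_j\le K_jz_j .
\end{equation}

\emph{Step 3: The limit $\tau\to0$.} Multiplying \eqref{eq:disc} by $\delta_j$ gives
\begin{equation}\label{eq:discen}
\tau\|\delta_j\|^2+\tfrac12\|\nabla z_j\|^2+\tau\int_\Omega S_j\delta_j\dx\le\tfrac12\|\nabla z_{j-1}\|^2 .
\end{equation}
As $|S_j|\le K_j+w$, this yields the discrete version of \eqref{eq:Z2} and a bound in $L^\infty(0,T;H^1)$. Then \eqref{eq:twosided} gives a bound in $L^2(0,T;H^2)$. A subsequence of the interpolants converges, weakly in these spaces and strongly in $L^2(\Omega_T)$, to a function $z$. It satisfies \eqref{eq:Z1}, \eqref{eq:Z2} and $R:=\Delta z-z_t-kz+\omega\ge0$. Summing \eqref{eq:discen} and using lower semicontinuity, we find $-\int_{\Omega_T}Rz_t\le0$. Hence $Rz_t=0$, and \eqref{eq:lin} holds.

\emph{Step 4: The gradient bound.} Extend $z$ by $z^0$ to negative times and fix $(x,t)$. By \eqref{eq:twosided} and \eqref{eq:K},
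\[
|z_t-\Delta z|\le K(t)z+w\quad\text{in }\Omega\times(-\infty,t).
\]
So $z_t-\Delta z=Vz+h$ there, with $|V|\le K(t)$ and $|h|\le w$. For $r:=\rho(x,t)$ we have $K(t)\le r^{-2}$ and $r^2w\le z(x,t)$. Because $z$ is nonincreasing in time, its supremum over $U_r(x)\times[t-r^2,t]$ equals its supremum at time $t-r^2$. The two inequalities in \eqref{eq:harnack} therefore combine to $r|\nabla z(x,t)|\le C_1z(x,t)$.
\end{proof}

Let $\mathcal Z$ be the set of all $z\in C([0,T];H^1)\cap H^1(0,T;L^2)$ which satisfy $z(0)=z^0$ and \eqref{eq:Z}. It is nonempty and closed in $C([0,T];H^1)$. Its elements are continuous on $\ol{\Omega_T}$ and uniformly Lipschitz in $x$.

Next we study the force balance at a fixed time, which we omit from the notation. Let $z\in\mathcal Z$ and $c\in H^2$, and let $u$ solve \eqref{sys:u} with $u=b$ on $\partial\Omega$. Since $g(z)$ is positive and Lipschitz, $u\in W^{2,4}$. We put
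\[
d:=e(b)-ca,\qquad\text{so that}\qquad\xi=e(u-b)+d .
\]
The constant in the following lemma must not depend on $\min z$. For $a\neq0$ there is no maximum principle for $u$, even in antiplane shear. Case (ii) replaces it.

\begin{lemma}[Local energy inequality]\label{lem:local}
The inequality
\begin{equation}\label{eq:local}
\int_{U_r(x)}g(z)\varphi(\xi)\dx\le M\int_{\Gamma_r(x)}|\sigma|\,\mathrm d\mathcal H^1+\int_{U_r(x)}g(z)\varphi(d)\dx\qquad(x\in\ol\Omega,\ r\le r_0)
\end{equation}
holds
\begin{itemize}
\item[(i)] with $M=\|u-b\|_\infty$ in all cases;
\item[(ii)] with $M=\|\curl d\|_{L^1(\Omega)}+\|d\|_{L^1(\partial\Omega)}$ in antiplane shear, if $\Omega$ is simply connected.
\end{itemize}
\end{lemma}

\begin{proof}
We use $\sigma\cdot\xi=2g(z)\varphi(\xi)$ and $\sigma\cdot d\le g(z)\varphi(\xi)+g(z)\varphi(d)$. Part (i) then follows from
\[
\int_{U_r}\sigma\cdot(\xi-d)\dx=\int_{\Gamma_r}\sigma\nu\cdot(u-b)\,\mathrm d\mathcal H^1 .
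\]
In case (ii) there is a stream function $\psi\in C^1(\ol\Omega)$ with $\sigma=\nabla^\perp\psi$. Since $u-b\in H^1_0$,
\begin{equation}\label{eq:orth}
\int_\Omega\nabla^\perp\theta\cdot\xi\dx=\int_\Omega\nabla^\perp\theta\cdot d\dx\qquad\text{for all }\theta\in H^1(\Omega).
\end{equation}
Let $s_1$ and $s_2$ be the infimum and supremum of $\psi$ on $\Gamma_r$. As $\Gamma_r$ is connected, $s_2-s_1\le\int_{\Gamma_r}|\sigma|$. Put $\bar\psi:=\min\{\max\{\psi,s_1\},s_2\}$. Taking $\theta=\bar\psi-s_1$ in \eqref{eq:orth} and integrating by parts on the right, we get
\[
2\int_{\{s_1\le\psi\le s_2\}}g(z)\varphi(\xi)\dx\le M(s_2-s_1).
\]
Here we used that $\sigma=0$ a.e.\ on each level set of $\psi$. The function $\psi-\bar\psi$ vanishes on $\Gamma_r$. So its restriction to $U_r$, extended by zero, is also admissible in \eqref{eq:orth}. With $U':=U_r\cap\{\psi\notin[s_1,s_2]\}$ this gives $\int_{U'}\sigma\cdot\xi=\int_{U'}\sigma\cdot d$, and thus $\int_{U'}g(z)\varphi(\xi)\le\int_{U'}g(z)\varphi(d)$. The two estimates together imply \eqref{eq:local}.
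\end{proof}

Let $u_0$ solve the undamaged problem $\dive\CC(e(u_0)-ca)=0$ with $u_0=b$ on $\partial\Omega$. We put
\[
\xi_0:=e(u_0)-ca,\qquad\Theta:=\|\xi_0\|_\infty+\|d\|_\infty .
\]

\begin{lemma}[Pointwise strain estimates]\label{lem:strain}
Let $\|c\|_{H^1}\le C_0$. Then
\begin{equation}\label{eq:crude}
\Theta^2\le C\log(2+\|c\|_{H^2}),\qquad g(z)|\xi|^2\le C\big(K+w/z_*+\Theta^2\big).
\end{equation}
If \eqref{eq:local} holds with a constant $M$, then also
\begin{align}
\rho^2|\xi|^2&\le C_2M^2+C_2\Theta^2/K,\label{eq:low}\\
\rho^2|\xi|^2&\le\frac{C(M+1)}{g(z)\sqrt{\log K}}+C_2\Theta^2/K.\label{eq:high}
\end{align}
The constant $C_2$ depends only on $\Omega$, $\CC$ and $\kappa$. The constant $C$ depends in addition on $g(1)$, $a$, $C_0$ and $\|b\|_{C^2}$. If $a=0$, then $\Theta\le C$ and $C$ does not depend on $C_0$.
\end{lemma}

\begin{proof}
Elliptic regularity gives $\|\xi_0\|_{H^1}\le C$ and $\|\xi_0\|_{W^{1,4}}\le C(1+\|ca\|_{H^2})$, and the same bounds hold for $d$. So the estimates for $\Theta$ follow from \eqref{eq:BW}. Since $u$ minimizes the elastic energy,
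\begin{equation}\label{eq:elen}
\int_\Omega g(z)\varphi(\xi)\dx\le\int_\Omega g(z)\varphi(d)\dx\le C,\qquad\|\sigma\|\le C .
\end{equation}

Fix $x\in\ol\Omega$ and let $r:=\rho(x)/(8C_1)$. At points $y$ with $z(y)/z(x)\in[\frac12,2]$ we have $\rho(y)\ge\rho(x)/\sqrt2$, and so $|\nabla\log z(y)|\le\sqrt2/(8r)$ by \eqref{eq:Z3}. Along a path of length $2r$ this allows $\log z$ to change by at most $\sqrt2/4<\log2$. By continuity and (A1), we obtain on $U_r(x)$
\begin{equation}\label{eq:compar}
2^{-\kappa}\le\frac{g(z)}{g(z(x))}\le2^\kappa,\qquad\rho\ge\frac{\rho(x)}{\sqrt2},\qquad|\nabla\log g(z)|\le\frac\kappa r .
\end{equation}
The function $v:=u-u_0\in H_0^1$ satisfies $e(v)=\xi-\xi_0$ and $\dive\CC e(v)=-(\CC\xi)\nabla\log g(z)$. Let $C'$ denote constants which depend only on $\Omega$, $\CC$ and $\kappa$. Then \eqref{eq:elliptic} yields
\begin{equation}\label{eq:point}
\rho(x)^2|\xi(x)|^2\le C'\int_{U_r(x)}|\xi|^2\dx+C'\Theta^2/K .
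\end{equation}
More precisely, the last term may be replaced by $C'\rho(x)^2\Theta^2$. Multiplying this version by $g(z(x))\rho(x)^{-2}$ and using \eqref{eq:compar} and \eqref{eq:elen}, we get the second part of \eqref{eq:crude}.

To prove \eqref{eq:low}, let $Q:=\max_{\ol\Omega}\rho|\xi|<\infty$. By \eqref{eq:compar}, $\int_{\Gamma_r(x)}|\sigma|\le C'g(z(x))Q$. Dividing \eqref{eq:local} by $g(z(x))$, we find
\[
\int_{U_r(x)}|\xi|^2\dx\le C'\big(MQ+\Theta^2/K\big).
\]
Insert this into \eqref{eq:point} and maximize over $x$. This gives $Q^2\le C'(MQ+\Theta^2/K)$, and \eqref{eq:low} follows from Young's inequality.

For \eqref{eq:high} we choose a good circle as in the Courant--Lebesgue lemma. By the Cauchy--Schwarz inequality,
\[
\int_{K^{-1/2}}^{K^{-1/4}}\Big(\int_{\Gamma_R(x)}|\sigma|\,\mathrm d\mathcal H^1\Big)^2\frac{\mathrm dR}{R}\le2\pi\|\sigma\|^2\le C .
\]
So $\int_{\Gamma_R(x)}|\sigma|\le C(\log K)^{-1/2}$ for some $R\in[K^{-1/2},K^{-1/4}]\subset[r,r_0]$. Moreover, $\int_{U_R(x)}g(z)\varphi(d)\le CR\|d\|_{L^4}^2\le CK^{-1/4}$. Now \eqref{eq:local} with radius $R$ and \eqref{eq:compar} give
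\[
g(z(x))\int_{U_r(x)}|\xi|^2\dx\le C(M+1)(\log K)^{-1/2}.
\]
Together with \eqref{eq:point} this proves \eqref{eq:high}.
\end{proof}

Since $\Theta^2$ is only logarithmic in $\|c\|_{H^2}$, a polynomial bound for the latter will be enough.

\begin{lemma}[Cahn--Hilliard system with a prescribed damage profile]\label{lem:CH}
For every $z\in\mathcal Z$, the equations \eqref{sys:u}--\eqref{sys:mu} with their initial and boundary conditions have a unique solution $(c,\mu,u)$ with the regularity of Definition \ref{def:strong}. There is $C_0$, independent of $K$ and $z$, such that
\begin{equation}\label{eq:cbounds}
\|c(t)\|_{H^1}\le C_0,\qquad\|c(t)\|_{H^2}\le C_0\big(K(t)/z_*(t)\big)^{2N+3}\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab} (ii). We approximate $c$ and $\mu$ by the Galerkin method with the eigenfunctions of the Neumann Laplacian, solve \eqref{sys:u} exactly, and omit the Galerkin index. Write $g=g(z)$, $m=m(z)$ and $y:=\int_\Omega m|\nabla\mu|^2\dx$. Irreversibility gives $g_t\le0$ and $m_t\le0$.

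For a Galerkin solution, $\xi$ is bounded on compact time intervals. Hence difference quotients show that $u$ is $H^1$ in time with values in $H^1$. Testing the differentiated force balance with $u_t-b_t$ and using $|g_t|\le\kappa g|z_t|/z_*$, we get
\begin{equation}\label{eq:sigmat}
\|\sqrt g\,\xi_t\|^2+\|\sigma_t\|^2\le C\Big(1+\|c_t\|^2+z_*^{-2}\|z_t\|^2\,\big\|g|\xi|^2\big\|_\infty\Big).
\end{equation}

The first estimate is
\[
\ddt\int_\Omega\Big(\frac12|\nabla c|^2+\Psi(c)+g\varphi(\xi)\Big)\dx+y=\int_\Omega\big(g_t\varphi(\xi)+\sigma\cdot e(b_t)\big)\dx\le C+C\int_\Omega g\varphi(\xi)\dx .
\]
The mean of $c$ is conserved. So the Galerkin solution is global, and $\sup_t\|c\|_{H^1}+\int_0^Ty\ds\le C$. By \eqref{sys:mu} the mean of $\mu$ is bounded, and
\begin{equation}\label{eq:cH2}
\|c\|_{H^2}\le C(1+\|\nabla\mu\|)\le C\big(1+z_*^{-N/2}\sqrt y\big).
\end{equation}

For the second estimate we test \eqref{sys:c} with $\mu_t$:
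\[
\frac12y'\le-\int_\Omega c_t\mu_t\dx=-\|\nabla c_t\|^2-\int_\Omega\Psi''(c)c_t^2\dx+\int_\Omega c_t\,\sigma_t\cdot a\dx .
\]
Testing \eqref{sys:c} with $c_t$ gives $\|c_t\|^2\le C\sqrt y\,\|\nabla c_t\|$. With \eqref{eq:sigmat}, \eqref{eq:crude} and \eqref{eq:cH2} we arrive at
\[
y'+\|\nabla c_t\|^2\le C(1+y)+Cz_*^{-2}\|z_t\|^2\big(K+z_*^{-1}+z_*^{-N/2}\sqrt y\big).
\]
We have $y(0)\le C$. Indeed, the Galerkin projection commutes with $\Delta$ and is bounded on $H^1$, and $\Delta c^0$, $\Psi'(c(0))$ and $\sigma(0)$ are bounded in $H^1$ by (A5). Let $Y:=\max_{[0,t]}y$ and $P:=K(t)/z_*(t)$. Integrating in time and using \eqref{eq:Z2} and $\int_0^Ty\ds\le C$, we get $Y\le CP^{N+3}(1+\sqrt Y)$. So $\sqrt Y\le CP^{N+3}$, and \eqref{eq:cH2} gives \eqref{eq:cbounds}.

For fixed $K$, these estimates bound $c$, $\mu$, $u$ and $\xi$ in the spaces of Definition \ref{def:strong}, uniformly in the Galerkin index. In particular, a subsequence of the concentrations converges in $C([0,T];H^1)$. This suffices to pass to the limit.
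\end{proof}

We now close the loop. For $z\in\mathcal Z$, let $\xi$ be given by Lemma \ref{lem:CH} and define
\begin{equation}\label{eq:trunc}
F:=g'(z)\varphi(\xi),\qquad\omega:=\max\{w-F,\ w/2\},\qquad k:=\min\Big\{K(t),\ \frac{F+f'(z)+\omega}{z}\Big\}.
\end{equation}
Then $w/2\le\omega\le w$ and
\begin{equation}\label{eq:split}
F+f'(z)+\omega=(F-w/2)^++\big(f'(z)+w\big),\qquad|f'(z)+w|\le Lz .
\end{equation}
In particular $k\ge-L$. The \emph{truncated system} consists of \eqref{sys:u}--\eqref{sys:mu}, \eqref{sys:bc} and \eqref{eq:lin}, with $k$ and $\omega$ given by \eqref{eq:trunc}.

\begin{lemma}[Solution of the truncated system]\label{lem:fixed}
The truncated system has a solution on $[0,T]$ with $z\in\mathcal Z$. It is a strong solution of \eqref{sys} on every interval $[0,T']$ on which
\begin{equation}\label{eq:inactive}
\frac{g'(z)}{z}\,\rho^2\,\CC\xi\cdot\xi\le1 .
\end{equation}
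\end{lemma}

\begin{proof}
Let $\mathcal Tz\in\mathcal Z$ be the solution of \eqref{eq:lin} with the coefficients \eqref{eq:trunc}. In this proof constants may depend on $K$. On $\mathcal Z$, the functions $1/z$, $\nabla z$ and $\xi$ are uniformly bounded. Hence $k$ and $\omega$ are Lipschitz functions of $(z,\xi)$. Lemma \ref{lem:stab} (i), (ii) and Gronwall's lemma give
\[
\|\mathcal Tz_1(t)-\mathcal Tz_2(t)\|_{H^1}^2\le C\int_0^t\|z_1-z_2\|_{L^\infty(0,s;H^1)}^2\ds .
\]
So a power of $\mathcal T$ is a contraction on $\mathcal Z$, and $\mathcal T$ has a fixed point.

Condition \eqref{eq:inactive} says that $F\le\frac12(Kz+w)$. By \eqref{eq:split} and $K\ge2L$, it implies $F+f'(z)+\omega\le Kz$. Then $kz-\omega=F+f'(z)$, and \eqref{eq:lin} is the equation \eqref{sys:z}.
\end{proof}

\section{Existence results}\label{sec:existence}

Let $|\CC|$ be the operator norm of $\CC$, and put
\[
\gamma_*:=\frac1{4|\CC|C_2}.
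\]
This number depends only on $\Omega$, $\CC$ and $\kappa$.

\begin{lemma}[Removal of the truncation]\label{lem:remove}
Let $\gamma<\infty$, and let $M\ge0$ satisfy $\gamma M^2\le\gamma_*$. Then $K$ can be chosen so that the solution of the truncated system satisfies \eqref{eq:inactive} at every time at which \eqref{eq:local} holds with this $M$.

If $a=0$, then $K$ can be taken constant, and it depends on $T$ and $b$ only through $M$ and $\sup_t\|b(t)\|_{C^2}$.
\end{lemma}

\begin{proof}
The number $G:=\sup_{(0,1]}g'(z)/z$ is finite. Since $|\CC|C_2M^2\gamma\le\frac14$, there is $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
|\CC|C_2M^2\,\frac{g'(z)}{z}\le\frac12\qquad\text{for }z\le\delta .
\end{equation}
Take $K(t)=K_0\exp(\Lambda t)$. Then $\log(1/z_*(t))\le C+K(t)/\Lambda$. By \eqref{eq:crude} and \eqref{eq:cbounds},
\[
\frac{\Theta(t)^2}{K(t)}\le C\Big(\frac{1+\log K(t)}{K(t)}+\frac1\Lambda\Big),
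\]
where $C$ does not depend on $K_0$ or $\Lambda$. We choose $\Lambda$ and $K_0$ so large that \eqref{eq:K} holds and that, with the constant $C$ from \eqref{eq:high},
\begin{equation}\label{eq:choice}
|\CC|GC_2\frac{\Theta(t)^2}{K(t)}\le\frac12,\qquad\frac{|\CC|G\,C(M+1)}{g(\delta)\sqrt{\log K_0}}\le\frac12 .
\end{equation}
Where $z\le\delta$, the bound \eqref{eq:inactive} follows from \eqref{eq:low}, \eqref{eq:delta} and \eqref{eq:choice}. Where $z>\delta$, it follows from \eqref{eq:high} and \eqref{eq:choice}.

If $a=0$, then $\Theta\le C$ and the constants in Lemma \ref{lem:strain} do not involve $c$. So \eqref{eq:choice} can be achieved with $\Lambda=0$.
\end{proof}

\begin{theorem}[Global strong solutions in antiplane shear]\label{thm:global}
Assume (A1)--(A5), consider antiplane shear, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $g'(z)=o(z)$ as $z\to0^+$, and $\Omega$ is simply connected;
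\item[(ii)] $a=0$, $\gamma<\infty$ and $\gamma\sup_t\big(\osc_{\ol\Omega}b(t)\big)^2\le\gamma_*$.
\end{itemize}
Then \eqref{sys} has a unique strong solution on $[0,T]$. In particular, complete damage does not occur, and the energy equality \eqref{eq:energy} holds.

In case (ii) with $w>0$, the solution has a positive lower bound which depends on $T$ and $b$ only through $\sup_t\osc b(t)$ and $\sup_t\|b(t)\|_{C^2}$.
\end{theorem}

\begin{proof}
In case (i), Lemma \ref{lem:local} (ii) and the bound $\|c\|_{H^1}\le C_0$ show that the truncated solution satisfies \eqref{eq:local} at all times, with a constant $M$ which does not depend on $K$. Moreover, $\gamma=0$. In case (ii), the maximum principle gives $\|u(t)-b(t)\|_\infty\le\osc b(t)$. So \eqref{eq:local} holds at all times with $M=\sup_t\osc b(t)$.

In both cases Lemmas \ref{lem:remove} and \ref{lem:fixed} provide a strong solution on $[0,T]$. It is unique by Lemma \ref{lem:stab}. In case (ii), $K$ is constant and $z\ge\min\{\min z^0,w/(2K)\}$ by \eqref{eq:Z1}.
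\end{proof}

\begin{theorem}[Continuation in plane elasticity]\label{thm:plane}
Assume (A1)--(A5) and $g'(z)=o(z)$, and consider plane elasticity or antiplane shear. Then either \eqref{sys} has a unique strong solution on $[0,T]$, or there are $T^\star\in(0,T]$ and a unique strong solution on $[0,T^\star)$ with
\[
\limsup_{t\uparrow T^\star}\|u(t)\|_\infty=\infty .
\]
\end{theorem}

\begin{proof}
The initial displacement $u(0)$ is determined by the data. For $M>\|u(0)-b(0)\|_\infty$, choose $K$ by Lemma \ref{lem:remove} and consider the truncated solution. By Korn's inequality, its displacement belongs to $C([0,T];H^1)\cap L^\infty(0,T;W^{1,4})$, so it is continuous on $\ol{\Omega_T}$. Let $[0,T_M]$ be the largest subinterval of $[0,T]$ on which $\|u-b\|_\infty\le M$. Then $T_M>0$. By Lemmas \ref{lem:local} (i), \ref{lem:remove} and \ref{lem:fixed}, we have a strong solution on $[0,T_M]$.

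If $T_M=T$ for some $M$, we are done. Otherwise $\|(u-b)(T_M)\|_\infty=M$ for all $M$. By uniqueness the solutions extend each other as $M$ increases, and $T^\star:=\sup_MT_M$ has the stated property.
\end{proof}

\begin{remark}
In \cite{HK15b}, solutions are obtained by replacing $g$ and $m$ with $g+\varepsilon$ and $m+\varepsilon$. In the situation of Theorem \ref{thm:global}, all our constants, and hence $K$, can be chosen uniformly for $\varepsilon\in[0,1]$. In the proof of Lemma \ref{lem:stab} this replacement only adds terms of size $\varepsilon$. So the regularized damage variables converge to the one in Theorem \ref{thm:global}, with error $O(\varepsilon)$ in $C([0,T];H^1)$.
\end{remark}

\section{Complete damage in finite time}\label{sec:rupture}

We now show that the conditions on $g$ are sharp. In this section we consider antiplane shear with
\[
\Omega=\Sigma,\qquad\CC=\mathrm{Id},\qquad a=0,\qquad c^0=0,\qquad b=Bx_1,
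\]
where $B>0$ is constant. Then $c\equiv0$. We write $x=x_1$. A datum $z^0=z^0(x)$ as in (A5) is called a \emph{notch} if it is even and $z^0_x\ge\varepsilon\sin\pi x$ on $[0,1]$ for some $\varepsilon>0$. For example, $z^0=1-\varepsilon(1+\cos\pi x)$ with small $\varepsilon$ is a notch close to the undamaged state.

Let $g$ satisfy (A1). For $\delta>0$ we can modify $g$ on $[0,\delta]$ so that it becomes a positive constant near $0$ and still satisfies (A1). Theorem \ref{thm:global} (ii) applies to the modified problem, and its solution solves the original one as long as $z\ge\delta$. Letting $\delta\to0$, we obtain a unique strong solution on an interval $[0,T^\star)$, and $\min z(t)\to0$ as $t\uparrow T^\star$ if $T^\star<\infty$. Thus $T^\star$ is the \emph{time of complete damage}.

By uniqueness, the solution does not depend on $x_2$, $z$ is even and $u$ is odd. The stress $\sigma=g(z)u_x$ is a continuous function of $t$ alone. On $0<x<1$ the system reduces to
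\begin{equation}\label{eq:1D}
z_t=\min\{0,\ z_{xx}-\sigma^2H(z)-f'(z)\},\qquad\sigma=B\Big(\int_0^1\frac{\mathrm dx}{g(z)}\Big)^{-1},\qquad H:=\frac{g'}{2g^2},
\end{equation}
with $z_x=0$ at $x=0$ and $x=1$.

For $g(z)=z$, $f=0$ and without irreversibility, \eqref{eq:1D} is a nonlocal equation of the type known from MEMS devices. There, quenching is proved by playing a lower bound for the profile against the nonlocal term \cite{GHW09,Hui09,KLN16}, using an auxiliary function in the style of Friedman and McLeod \cite{FM85}. The next lemma carries this device over to the irreversible equation, and Step 1 in the proof of Theorem \ref{thm:loss} follows those works. The quadratic case needs a different argument, because there the stress tends to zero.

\begin{lemma}[Lower bound for the profile]\label{lem:profile}
Let $z^0$ be a notch and let $\beta\ge0$. There is $\eta_0>0$, independent of $B$, with the following property. Let $t_1\le1$ and $t_1<T^\star$, and suppose that
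\begin{equation}\label{eq:cond}
\sigma(t)^2s^{-\beta}\big(s^\beta H(s)\big)'+\beta\big(2\pi+\|f'\|_\infty\big)s^{-\beta-1}\le0\qquad\text{for }t\le t_1,\ 0<s\le\max z^0 .
\end{equation}
Then $z_x\ge0$ and $z^{1+\beta}\ge\eta_0x^2$ on $[0,1]\times[0,t_1]$. At $t=0$ this holds without \eqref{eq:cond}.
\end{lemma}

\begin{proof}
Let $q:=z^\beta z_x$ and $p:=\varepsilon\exp(-(\pi^2+L)t)\sin\pi x$, where $\varepsilon\in(0,1]$ is so small that $q\ge p$ at $t=0$. It suffices to show $q\ge p$, since the claim then follows by integration in $x$. Define
\[
R[v]:=\beta v^2z^{-\beta-1}+\sigma^2z^\beta H(z)+z^\beta f'(z).
\]
Multiplying \eqref{eq:1D} by $z^\beta$ and differentiating, we find $q_t=\partial_x\min\{0,q_x-R[q]\}$ in $L^2(0,t_1;H^{-1})$, with $q\in L^2(0,t_1;H^1_0)$. For $n:=(p-q)^+$ we therefore have
\begin{equation}\label{eq:n}
\frac12\ddt\int_0^1n^2\dx=\int_0^1np_t\dx+\int_0^1n_x\min\{0,q_x-R[q]\}\dx .
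\end{equation}
Below, $C$ may depend on the solution on $[0,t_1]$. On $\{n>0\}$ we have $q_x=p_x-n_x$ and $|R[p]-R[q]|\le Cn$. So, for some $\vartheta=\vartheta(x,t)\in[0,1]$,
\begin{align*}
n_x\min\{0,q_x-R[q]\}&=n_x\min\{0,p_x-R[p]\}+\vartheta n_x\big(R[p]-R[q]-n_x\big)\\
&\le n_x\min\{0,p_x-R[p]\}+Cn^2 .
\end{align*}
Moreover,
\[
\partial_xR[p]=2\beta pp_xz^{-\beta-1}+q\Big(-\beta(\beta+1)p^2z^{-2\beta-2}+\sigma^2z^{-\beta}(z^\beta H)'(z)+\beta\frac{f'(z)}z+f''(z)\Big).
\]
On $\{n>0\}$ we insert $q=p-n$ and use $|p_x|\le\pi$, $z\le1$ and \eqref{eq:cond}. This gives $\partial_xR[p]\le Lp+Cn$. An integration by parts now yields
\[
\int_0^1n_x\min\{0,p_x-R[p]\}\dx=\int_{\{p_x<R[p]\}}n\big(\pi^2p+\partial_xR[p]\big)\dx\le\int_0^1\big((\pi^2+L)pn+Cn^2\big)\dx .
\]
Since $p_t=-(\pi^2+L)p$, the right-hand side of \eqref{eq:n} is at most $C\int_0^1n^2\dx$. Hence $n=0$.
\end{proof}

\begin{theorem}[Complete damage for linear and quadratic degradation]\label{thm:rupture}
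Let $g(0)=0$ and let $z^0$ be a notch. Suppose that, for some $\eta>0$, one of the following holds on $(0,\max z^0]$:
\begin{itemize}
\item[(i)] $g'\ge\eta$;
\item[(ii)] $\eta z\le g'(z)\le z/\eta$, and $H$ is nonincreasing.
\end{itemize}
Then $T^\star\le1/2$ for all sufficiently large $B$. In particular, this holds for $g(z)=z^2$.
\end{theorem}

\begin{proof}
In case (i), $\int_0^1u_x^2\dx\ge B^2$. So $\ddt\int_0^1z\dx\le-\eta B^2/2+\|f'\|_\infty\le-2$ for large $B$, and the claim follows.

In case (ii), Lemma \ref{lem:profile} applies with $\beta=0$. Thus $z_x\ge0$ and $z\ge\eta_0x^2$ for $t<\min\{1,T^\star\}$. Fix such a time. We test the equation with
\[
\chi:=\cos(\lambda u),\qquad\lambda:=\frac\pi{2B}.
\]
Note that $0\le\chi\le1$, because $u$ increases from $0$ to $B$ on $[0,1]$. We have $\eta z^2/2\le g(z)\le z^2/(2\eta)$. Hence $\Phi(z):=\int_z^{\max z^0}g(s)^{-1}\ds$ satisfies $0\le\Phi(z)\le2/(\eta z)$. Two integrations by parts and $u_x=\sigma/g(z)$ give
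\begin{align*}
\int_0^1z_{xx}\chi\dx&=-\lambda\sigma\int_0^1\big(\Phi(z)\big)_x\sin(\lambda u)\dx\\
&\le\lambda^2\sigma\int_0^1\Phi(z)\chi u_x\dx\le\frac{2\lambda^2}\eta\,\sigma\int_0^1\frac{\chi u_x}z\dx .
\end{align*}
On the other hand, $\sigma^2H(z)=\sigma u_xg'(z)/(2g(z))\ge\eta^2\sigma u_x/z$. For large $B$, \eqref{eq:1D} therefore implies
\begin{equation}\label{eq:test}
-\int_0^1z_t\chi\dx\ge\frac{\eta^2}2\sigma\int_0^1\frac{\chi u_x}z\dx-\|f'\|_\infty\int_0^1\chi\dx .
\end{equation}

Next we bound $\chi$ in terms of $z$. Since $\chi=\sin(\lambda(B-u))$,
\[
\chi(x)\le\lambda\sigma\int_x^1\frac{\mathrm dy}{g(z(y))}\le\frac{2\lambda\sigma}\eta\int_0^\infty\frac{\mathrm dy}{\max\{z(x),\eta_0y^2\}^2}=\frac{s}{z(x)^{3/2}},\qquad s:=\frac{C_3\sigma}B,
\]
where $C_3$ depends only on $\eta$ and $\eta_0$. We use this in each of the three terms of \eqref{eq:test}:
\begin{align*}
\sigma\int_0^1\frac{\chi u_x}z\dx&\ge\sigma s^{-2/3}\int_0^1\chi^{5/3}u_x\dx\ge\sigma s^{-2/3}\,\frac B2=\frac{B^2}{2C_3}s^{1/3},\\
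\int_0^1\chi\dx&\le\int_0^\infty\min\{1,s\eta_0^{-3/2}x^{-3}\}\dx=\frac32\eta_0^{-1/2}s^{1/3},\\
-\int_0^1z_t\chi\dx&\le-\int_0^1z_t\chi^{1/3}\dx\le-s^{1/3}\int_0^1\frac{z_t}{\sqrt z}\dx .
\end{align*}
The factor $s^{1/3}$, which contains the unknown stress, cancels. We obtain
\[
-2\ddt\int_0^1\sqrt z\dx\ge\frac{\eta^2B^2}{4C_3}-\frac32\eta_0^{-1/2}\|f'\|_\infty\ge4
\]
for large $B$. As $\int_0^1\sqrt{z^0}\dx\le1$, this forces $T^\star\le1/2$.
\end{proof}

We finally ask what happens to the energy at time $T^\star$. Let $g(z)=z^\alpha$ with $\alpha\ge1$, and let $T>T^\star$.

\begin{definition}[Weak continuation]\label{def:cont}
A pair $(z,e)$ of functions on $(-1,1)\times(0,T)$ is a weak continuation if it agrees with the strong solution $(z,u_x)$ for $t<T^\star$ and has the following properties.
\begin{itemize}
\item[(i)] Spaces: $z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, $z\ge0$ and $z_t\le0$.
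\item[(ii)] Equilibrium: for a.e.\ $t$, the stress $g(z)e$ is constant in $x$.
\item[(iii)] Variational inequality: for a.e.\ $t$, the function $g'(z)e^2$ is integrable on $\{z(t)>0\}$, and
\[
\int_{\{z(t)>0\}}\Big(z_x\zeta_x+\big(\tfrac12g'(z)e^2+f'(z)+z_t\big)\zeta\Big)\dx\le0\qquad\text{for }0\le\zeta\in H^1(-1,1).
\]
\end{itemize}
Its energy is $E(t):=\int_{-1}^1\big(\frac12z_x^2+f(z)+\frac12g(z)e^2\big)\dx$.
\end{definition}

For $\alpha=1$, $n=1$ and $p=2$, the limit functions constructed in \cite[Section 3]{HK15b} have the properties (i)--(iii). So that construction, started from $z(T^\star)$, provides a weak continuation.

\begin{theorem}[Loss of energy for subquadratic degradation]\label{thm:loss}
Let $g(z)=z^\alpha$ with $1\le\alpha<2$, and let $z^0$ be a notch. There is $\theta>0$ such that the following holds for all sufficiently large $B$.
\begin{itemize}
\item[(i)] $T^\star\le1/2$, the profile $z(T^\star)$ vanishes exactly at $x=0$, and $\sigma(t)\ge\theta B$ for all $t<T^\star$.
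\item[(ii)] Every weak continuation has zero stress for a.e.\ $t>T^\star$, and
\[
\essliminf_{t\downarrow T^\star}\Big(E(t)+\int_0^t\|z_t\|^2\ds\Big)\le E(0)-\theta B^2 .
\]
\end{itemize}
\end{theorem}

The load does no work, and the initial elastic energy is at most $B^2$. So at least the fraction $\theta$ of it is neither stored nor dissipated by the viscosity.

\begin{proof}
\emph{Step 1: The stress stays large.} Let $\beta:=3\alpha/2$. Because $\alpha<2$, we have $\beta<\alpha+1$ and $2\alpha<1+\beta$. Here $H(s)=\frac\alpha2s^{-\alpha-1}$, so that
\[
s^{-\beta}\big(s^\beta H(s)\big)'=-\tfrac\alpha2(\alpha+1-\beta)s^{-\alpha-2}.
\]
Hence there is $\sigma_0$, independent of $B$, such that \eqref{eq:cond} holds whenever $\sigma\ge\sigma_0$. We also require $\frac\alpha2\sigma_0^2\ge\|f'\|_\infty+2$. Define $\theta>0$ by
\[
\frac1\theta:=\int_0^1(\eta_0x^2)^{-\alpha/(1+\beta)}\dx<\infty,
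\]
and let $B\ge2\sigma_0/\theta$. Then $\sigma(0)\ge\theta B\ge2\sigma_0$. As long as $\sigma\ge\sigma_0$ and $t\le1$, Lemma \ref{lem:profile} and \eqref{eq:1D} give the better bound $\sigma\ge\theta B$. By continuity, $\sigma\ge\theta B$ for all $t<\min\{1,T^\star\}$. Consequently $\sigma^2H(z)+f'(z)\ge2$, so $\ddt\int_0^1z\dx\le-2$ and $T^\star\le1/2$. The monotone limit $z^\star:=z(T^\star)$ satisfies $z^\star(0)=0$ and $(z^\star)^{1+\beta}\ge\eta_0x^2$. This proves (i).

For $t<T^\star$ the elastic energy equals $B\sigma(t)\ge\theta B^2$. Letting $t\uparrow T^\star$ in the energy equality, we find $z^\star\in H^1$ and
\begin{equation}\label{eq:before}
\int_{-1}^1\Big(\frac12|z^\star_x|^2+f(z^\star)\Big)\dx+\int_0^{T^\star}\|z_t\|^2\ds\le E(0)-\theta B^2 .
\end{equation}

\emph{Step 2: The stress vanishes afterwards.} For a.e.\ $t>T^\star$ we have $z(t)\in H^1$ and $z(0,t)=0$, and hence $z\le C|x|^{1/2}$. Suppose that the constant $\sigma=z^\alpha e$ is not zero. Then $z>0$ a.e., and
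\[
g'(z)e^2=\alpha\sigma^2z^{-\alpha-1}\ge C^{-1}|x|^{-(\alpha+1)/2}.
\]
This is not integrable, contrary to Definition \ref{def:cont} (iii). So the stress and the elastic energy vanish for a.e.\ $t>T^\star$.

\emph{Step 3: The lost energy does not reappear in the gradient term.} Extend $z$ to a periodic function by even reflection at $x=\pm1$, and let $h:=|z_t|+\|f'\|_\infty$. For a.e.\ $t$, the variational inequality gives $z_{xx}\ge-h$ in the sense of distributions. Therefore, for $\ell>0$ and a.e.\ $x$,
\begin{equation}\label{eq:squeeze}
\frac{z(x)-z(x-\ell)}\ell-\int_{x-\ell}^xh\,\mathrm dy\le z_x(x)\le\frac{z(x+\ell)-z(x)}\ell+\int_x^{x+\ell}h\,\mathrm dy .
\end{equation}
Choose $\ell:=(t-T^\star)^{1/2}$. Then $\ell^{-2}\|z(t)-z^\star\|^2\le\int_{T^\star}^t\|z_t\|^2\ds\to0$ as $t\downarrow T^\star$. So both difference quotients in \eqref{eq:squeeze} converge to $z^\star_x$ in $L^2$. The two integral terms have $L^2$-norm at most $C\ell\|h(t)\|$. Since $\|h\|^2$ is integrable in time, there are times $t_j\downarrow T^\star$, outside any given null set, with $(t_j-T^\star)\|h(t_j)\|^2\to0$. Hence $z(t_j)\to z^\star$ in $H^1$. By Step 2, $E(t_j)+\int_0^{t_j}\|z_t\|^2\ds$ converges to the left-hand side of \eqref{eq:before}. This proves (ii).
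\end{proof}

\begin{corollary}[Criterion for complete damage]\label{cor:iff}
Consider antiplane shear of the strip $\Sigma$ with $\CC=\mathrm{Id}$ and $a=0$. Assume (A1)--(A4) and $g(0)=0$. Say that complete damage is possible if, for some data satisfying (A5), the strong solution has $\min z(t)\to0$ in finite time.
\begin{itemize}
\item[(i)] For $g(z)=z^\alpha$ with $\alpha\ge1$, complete damage is possible if and only if $\alpha\le2$.
\item[(ii)] For $g\in C^2([0,1])$, complete damage is possible if and only if $g'(0)\ne0$ or $g''(0)\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\alpha>2$, or if $g'(0)=g''(0)=0$, then $\gamma=0$ and Theorem \ref{thm:global} (ii) applies to all data. The rest of (i) follows from Theorems \ref{thm:rupture} and \ref{thm:loss}.

For the rest of (ii), choose a notch with small maximum. If $g'(0)>0$, then Theorem \ref{thm:rupture} (i) applies. If $g'(0)=0$ and $g''(0)>0$, then $g'(z)$ is comparable to $z$ near $0$, and
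\[
2g^3H'=gg''-2(g')^2=-\big(\tfrac32+o(1)\big)g''(0)^2z^2<0 .
\]
So Theorem \ref{thm:rupture} (ii) applies.
\end{proof}

\begin{remark}
For isotropic $\CC$, a constant multiple of the field $(u(x_1),0)$ turns each solution of this section into a solution of the plane elasticity problem with bounded displacement. So the condition $g'(z)=o(z)$ in Theorem \ref{thm:plane} cannot be weakened to $g'(z)=O(z)$ either.
\end{remark}

\end{document}
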